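\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Provably Optimal Community Detection in \\ Electrical Grids Using Tree Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grid operators can organize decentralized generation by dividing the network into communities of high electrical modularity. Quantum annealing has been proposed for this NP-hard task, but without a guarantee on solution quality or running time. This work obtains both guarantees classically, using the small treewidth $\tau$ of electrical grids. For $n$ buses and arbitrary line weights, we compute a partition whose modularity $Q$ satisfies $1-Q\le(1+\eps)(1-Q^*)$, where $Q^*$ is the optimum, in time $n(\tau\eps^{-1}\log n)^{O(\tau)}$. If the weights have a polynomially bounded range and carry independent noise, even of inverse polynomial size, we compute the exact optimum in expected polynomial time for every fixed $\tau$. The key is a bound, valid on every graph, on the expected number of nearly optimal partitions. In these settings no superpolynomial quantum speed-up is possible. We also reach any fixed additive accuracy in near-linear time on meshed grids with few crossings per line, and give a sharp penalty weight for the annealing Hamiltonian. All results are analytical.
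\end{abstract}

\section{Introduction}
As generation moves from a few large plants to many small renewable units, operators increasingly plan and control the grid by regions. A common way to choose the regions is to maximize modularity \cite{newman}, with line weights that express electrical coupling \cite{xu}. On general graphs this problem is NP-hard \cite{brandes}.

Building on \cite{negre}, Fern\'andez-Campoamor \emph{et al.} \cite{source} solved it as a Quadratic Unconstrained Binary Optimization (QUBO) problem with D-Wave samplers. On the IEEE 118-bus system, a hybrid sampler reached a modularity of 0.7444 in 6.2~s, while Gurobi reached 0.7448 and had not converged after an hour. They took this as evidence of a potential quantum speed-up. Neither run established the optimum. Research has since continued with digital annealers \cite{kao}, self-reliant energy communities \cite{bucher} and further quantum methods \cite{soloviev}.

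On the classical side, specialized exact solvers handle networks of moderate size \cite{aloise,bayan}, although without a polynomial time bound. On general graphs no constant-factor approximation exists unless P$=$NP \cite{dinhli}, and the best additive error known to us is 0.3790 \cite{garcia}. Dinh and Thai showed that the problem is NP-hard even on weighted trees, and gave an approximation scheme for trees \cite{dinhtrees}.

The closest work is by Meeks and Skerman \cite{meeks}. For unweighted graphs with $m$ edges and treewidth $\tau$, they find the optimum in time $m^{O(\tau)}$. They also give a $(1-\eps)$-approximation, whose running time is a polynomial of degree growing with $1/\eps$. Their method enumerates integer degree sums, whereas real weights have exponentially many sums. Treewidth is nevertheless the natural parameter here, since it is small for power networks and has been exploited in optimal power flow \cite{madani} and, through branchwidth, in sensor placement \cite{sou}.

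This paper treats real weights, with an approximation scheme that is near-linear in the number of buses and an exact algorithm that is polynomial under noise. Section~\ref{sec:bg} introduces the tools. Section~\ref{sec:gp} formulates the problem and states the results. Section~\ref{sec:impl} gives the algorithms and their proofs. Section~\ref{sec:case} applies the guarantees to the test cases of \cite{source}, Section~\ref{sec:disc} discusses their limits and Section~\ref{sec:concl} concludes.

\section{Introduction to treewidth and smoothed analysis}
\label{sec:bg}
A \emph{tree decomposition} of a graph is a tree whose nodes $t$ carry sets of vertices $X_t$, called bags. Both ends of every edge lie in a common bag, and the bags containing any given vertex form a nonempty subtree. The width is the largest bag size minus one. The \emph{treewidth} $\tau$ is the least possible width, so a radial feeder has $\tau=1$. We use three published facts.
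\begin{itemize}
\item[F1] For a graph with $n$ vertices, a decomposition of width at most $2\tau+1$ can be found in time $2^{O(\tau)}n$ \cite{korhonen}.
\item[F2] Within the same time, it can be converted into a rooted binary decomposition with $O(n)$ nodes, depth $O(\log n)$ and bags at most three times as large \cite{bh}.
\item[F3] A planar graph of radius $p$ has treewidth at most $3p+1$ \cite{rs}.
\end{itemize}

\emph{Smoothed analysis} \cite{st} measures running time on an arbitrary input whose numbers are slightly perturbed. We call line weights \emph{$(R,\phi)$-noisy} if they are independent, take values in $[1,R]$ and have densities bounded by $\phi$. This forces $R\phi\ge1$. Modularity is invariant under scaling, so the lower limit only fixes the unit. For example, independent uniform tolerances of $\pm1\%$ around arbitrary nominal values give $\phi\le50$.

For \emph{linear} objectives, noise separates the best solution from the others, and pseudopolynomial algorithms then yield expected polynomial time \cite{bv,rt}. These theorems do not apply to modularity, which is nonlinear in the line weights. Section~\ref{sec:count} supplies a replacement. Throughout, time counts arithmetic operations and comparisons, and logarithms are binary.

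\section{Graph Partitioning using tree decompositions}
\label{sec:gp}
This section defines the objective, relates it to the annealing Hamiltonian and states the main theorems.

\subsection{Electrical modularity and its deficit}
Let $G=(B,L)$ be a simple graph with $n$ buses, $m$ lines and no isolated bus. Transformers count as lines and parallel circuits are merged. Each line $\ell$ has a weight $w_\ell>0$, such as the Electrical Coupling Strength of \cite{xu,source}. Define
\begin{equation}
M=\sum_{\ell\in L}w_\ell,\qquad \omega_\ell=\frac{w_\ell}{M},\qquad v_i=\frac12\sum_{\ell\ni i}\omega_\ell\;,
\end{equation}
where $v_i$ is the \emph{share} of bus $i$. We extend $\omega$ and $v$ to sets by summation, so that $\omega(L)=v(B)=1$. The electrical modularity of a partition $P$ is $Q(P)=1-D(P)$, with
\begin{equation}
D(P)=\omega(\partial P)+S(P),\qquad S(P)=\sum_{C\in P}v(C)^2\;,
\end{equation}
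where $\partial P$ is the set of lines between different communities. Following \cite{meeks}, we call $D$ the \emph{deficit}. A partition is \emph{connected} if each community induces a connected subgraph. A connected partition is determined by $\partial P$.

We consider three versions of the problem:
\begin{itemize}
\item \emph{free}: any number of communities;
\item \emph{$K$-connected}: exactly $K$ connected communities;
\item \emph{$K$-labelled}: at most $K\ge2$ communities, connected or not.
\end{itemize}
The optimal values of the version at hand are $Q^*$ and $D^*$. The QUBO of \cite{source} encodes the third version, and increasing $K$ until modularity stops growing aims at the first. Splitting a community into its connected components preserves $\partial P$ and lowers $S$, so every free optimum is connected.

\subsection{From QUBO samples to partitions}
With one penalty per bus, the Hamiltonian of \cite{source} reads
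\begin{equation}
\label{eq:H}
H(x)=-\sum_{k=1}^K q(T_k)+\sum_{i\in B}\lambda_i(r_i-1)^2\;,
\end{equation}
where $T_k=\{i:x_{ik}=1\}$ and $r_i=\sum_kx_{ik}$. The quadratic form of the modularity matrix is $q(T)=v(T)-f(T)$, with $f(T)=\frac12\omega(\partial T)+v(T)^2$ and $\partial T$ the set of lines leaving $T$. If $x$ encodes a partition $P$, then $H(x)=-Q(P)$. In \cite{source} the penalty is left to the user. It can be set explicitly, by an uncrossing step of the kind used in \cite{svitkina}.

\begin{proposition}
\label{prop:pen}
If $\lambda_i\ge v_i$ for all $i$, every bit string $x$ can be converted in polynomial time into a $K$-labelled partition $P$ with $Q(P)\ge-H(x)$. If $\lambda_i>v_i$ for all $i$, the ground states are exactly the encodings of optimal partitions. Both claims can fail for $\lambda_i=\mu v_i$ with any fixed $\mu<1$.
\end{proposition}
\begin{IEEEproof}
Let $U$ be the set of buses with $r_i=0$. The number $(r-1)^2-r$ equals $1$ for $r=0$ and is at least $-1$ for all integers $r$. Hence
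\[
H(x)\ge\textstyle\sum_k f(T_k)+2v(U)-1 .
\]
For any sets $T,T'$, checking each line gives
\[
\omega(\partial(T\setminus T'))+\omega(\partial(T'\setminus T))\le\omega(\partial T)+\omega(\partial T').
\]
The overlap can therefore be removed from one of the two sets without increasing its value of $f$. Doing so once per pair makes the $T_k$ disjoint and leaves $U$ unchanged. Now add $U$ to the set $T$ of least share. As $K\ge2$, we have $2v(T)+v(U)\le1$, so $f(T)$ grows by at most
\[
\tfrac12\omega(\partial U)+v(U)\bigl(2v(T)+v(U)\bigr)\le2v(U).
\]
The resulting partition has $D(P)\le H(x)+1$. If all $\lambda_i>v_i$ and some $r_i\ne1$, the inequality is strict, which proves the second claim.

Finally, divide a uniform ring of $p^2$ buses into $p$ equal arcs, let $K=2p$ and give each arc two labels. The energy is $\mu-2(1-2/p)$. For $p>4/(1-\mu)$ this is below $-1$, and thus below the energy of every partition.
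\end{IEEEproof}

\subsection{Main results}
In the following, $0<\eps\le1/2$ and $\tau$ is the treewidth of $G$.

\begin{theorem}
\label{thm:approx}
For arbitrary positive weights, a partition with $D(P)\le(1+\eps)D^*$ can be computed deterministically in time
\[
n\,(\tau\eps^{-1}\log n)^{O(\tau)}
\]
in the free version. The $K$-connected version takes $K^2$ times this bound, and the $K$-labelled version takes time $nK^{O(\tau)}(\tau\eps^{-1}\log n)^{O(K)}$.
\end{theorem}

\begin{theorem}
\label{thm:exact}
Given $R$ and $\phi$, there is an algorithm for the free and $K$-connected versions that always returns an exact optimum. On $(R,\phi)$-noisy weights its expected time is $(nR\phi)^{O(\tau)}$.
\end{theorem}

\begin{theorem}
\label{thm:mesh}
Let $G$ have any treewidth and be given with a drawing in the plane in which each line has at most $\kappa$ crossings. Put $\xi=(\kappa+1)/\eps$. For arbitrary positive weights, a partition with $Q(P)\ge Q^*-\eps$ can be computed in time $n(\xi\log n)^{O(\xi)}$. This holds for the free version and for the $K$-labelled version with any $K$.
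\end{theorem}

As usual, the drawn lines do not cross themselves or pass through buses, and no three share a crossing.

\section{Implementation}
\label{sec:impl}
All three algorithms use one dynamic program, which we describe first.

\subsection{Dynamic programming with trimmed tables}
For a set $F\subseteq L$ of cut lines, let $P_F$ consist of the components of $(B,L\setminus F)$, and put
\begin{equation}
J(F)=\omega(F)+S(P_F)=D(P_F)+\omega(F\setminus\partial P_F).
\label{eq:J}
\end{equation}
A \emph{prescription} requires certain lines to be in $F$ and certain others not to be. A set $F$ is \emph{admissible} if it obeys the prescription and, in the $K$-connected version, $|P_F|=K$. With the empty prescription, $\min J=D^*$.

The states below adapt those of \cite{meeks}. Geometric rounding on a shallow decomposition is an idea of Lampis \cite{lampis}.

\begin{lemma}
\label{lem:dp}
Take any graph of treewidth at most $\tau$, any costs $\omega\ge0$ and any shares $v\ge0$ of sum one. For every prescription, one can find an admissible $F$ with $J(F)\le(1+\eps)\min J$, or detect that none exists. One can also find a $K$-labelled partition with $D\le(1+\eps)D^*$. The times are those of Theorem~\ref{thm:approx}.
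\end{lemma}
\begin{IEEEproof}
\emph{Preparation.} By F1 and F2, take a shallow binary decomposition with bags of size at most $d=6\tau+6$. Assign each line to one node containing both its ends. Replace nodes by paths of copies so that each node has at most one line, and add a root with an empty bag. There are now $O(\tau n)$ nodes on $h=O(\tau^2\log n)$ levels. Let $B_t$ and $L_t$ be the buses and lines in the subtree of $t$.

Set $\delta=\eps/(4h+4)$, $\theta=\delta/n^2$ and $\hat v_i=v_i+\theta$. Let $\hat J$ be $J$ computed with these padded shares. For any partition, padding moves the vector of community shares by at most $\delta/n$ in Euclidean norm, while that vector has norm at least $n^{-1/2}$. Therefore
\begin{equation}
\label{eq:pad}
J\le\hat J\le(1+\delta)^2J .
\end{equation}
Every nonempty set has padded share in $[\theta,2]$. All padded shares are thus covered by $b=O(\delta^{-1}\log(n/\delta))$ \emph{buckets}, namely $\{0\}$ and the intervals $[\theta(1+\delta)^a,\theta(1+\delta)^{a+1})$ with $a=0,1,\dots$

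\emph{Records.} For $F\subseteq L_t$, consider the components of $(B_t,L_t\setminus F)$, and call those that miss $X_t$ finished. The record of $F$ consists of:
\begin{itemize}
\item the partition $\sigma$ that the components induce on $X_t$;
\item for each block $j$ of $\sigma$, the padded share $y_j$ of the part of its component outside $X_t$;
\item the cost $c$, equal to $\omega(F)$ plus the squared padded shares of the finished components;
\item in the $K$-connected version only, the number $k\le K$ of finished components.
\end{itemize}
For a child $t'$ of $t$, a bus of $B_{t'}\setminus X_{t'}$ occurs in no bag or line outside the subtree of $t'$. Hence the record at $t$ is determined by the records of its children and the status of its line, as follows.

Add up the children's values of $c$ and of $k$, and charge the line to $c$ if it is cut. On the union of $X_t$ and the children's bags, form the classes generated by the children's blocks and by the line if it is kept. For each class, sum the $y$-values of the blocks it contains and the padded shares of its buses outside $X_t$. If the class meets $X_t$, this sum is a new $y_j$. Otherwise its square is added to $c$, and $k$ grows by one.

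\emph{Algorithm.} Proceed from the leaves upwards. At each node, combine the stored records of the children in all ways and with each permitted status of the line. Among results with the same $\sigma$, the same $k$ and the same buckets for all $y_j$, store only one of least $c$, with pointers to its origin. Every stored record is the exact record of some set obeying the prescription. At the root $c=\hat J(F)$, and we return the stored set, with $k=K$ if required.

\emph{Accuracy.} Let $F^*$ be an optimal admissible set, and mark the record of $F^*\cap L_t$ with stars. We claim that a node of height $r$, where leaves have height one, stores a record with $\sigma=\sigma^*$, $k=k^*$ and
\[
y_j\le(1+\delta)^ry_j^*\ \text{ for all }j,\qquad c\le(1+\delta)^{2r}c^* .
\]
Combine the records given by induction for the children, if any, using the status of the line in $F^*$. The classes are the same as for $F^*$. Each class sum has nonnegative terms, so it is at most $(1+\delta)^{r-1}$ times its starred value. Consequently the new cost is at most $(1+\delta)^{2r-2}c^*$. The record stored in place of this one has no larger cost, and its $y_j$ are larger by a factor of at most $1+\delta$. This proves the claim. By (\ref{eq:pad}), the returned set satisfies
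\[
J(F)\le(1+\delta)^{2h+2}J(F^*)\le e^{\eps/2}J(F^*)\le(1+\eps)J(F^*).
\]

\emph{Time.} A table has at most $(db)^d$ records, or $K+1$ times as many when $k$ is kept. Each node combines at most two tables, and $db=(\tau\eps^{-1}\log n)^{O(1)}$. This gives the first two bounds.

\emph{Labelled version.} Now record a labelling of $B_t$ by its restriction to $X_t$, the padded shares $y_1,\dots,y_K$ of the labels in $B_t\setminus X_t$, and the cost $c$ of the lines of $L_t$ with differently labelled ends. For each labelling of $X_t$, combine the children's records that agree with it. This only adds nonnegative terms. Trim as before, and minimize $c+\sum_ky_k^2$ at the root. The same induction applies, with tables of at most $K^db^K$ records.
\end{IEEEproof}

Theorem~\ref{thm:approx} follows by taking the empty prescription, since $D(P_F)\le J(F)$.

\subsection{Counting nearly optimal partitions}
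\label{sec:count}
To pass from approximate to exact solutions, we show that few partitions come very close to the optimum. The argument has two parts. Different connected partitions have well separated gradients with respect to the weights. Under noise, however, the gradients of nearly optimal partitions are confined to a small set on average.

For a line $\ell=\{i,j\}$ whose ends lie in the communities $C_i$ and $C_j$ of $P$, define
\begin{equation}
\label{eq:g}
g_\ell(P)=\chi_\ell+S(P)-v(C_i)-v(C_j)\;,
\end{equation}
where $\chi_\ell$ is $1$ if $C_i=C_j$ and $0$ otherwise. The vector $g(P)$ is the gradient of $MQ(P)$, and it lies in $[-1,2]^m$. If $\ell$ is internal to a community of share $u$, then $S(P)\ge u^2$ gives
\begin{equation}
\label{eq:int}
g_\ell(P)\ge(1-u)^2 .
\end{equation}

\begin{lemma}
\label{lem:sep}
For distinct connected partitions $P$ and $P'$, some line satisfies $|g_\ell(P)-g_\ell(P')|\ge v_{\min}$, where $v_{\min}=\min_iv_i$.
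\end{lemma}
\begin{IEEEproof}
Let $C$ have the largest share $a$ among the communities of both partitions, say $C\in P$. Then $S(P)\le a$ and $S(P')\le a$.

Suppose first that a line $\ell$ leaving $C$ is internal in $P'$. Then $g_\ell(P)\le a-a-v_{\min}$, while $g_\ell(P')\ge0$ by (\ref{eq:int}), and we are done. If there is no such line, then $C$ is a union of communities of $P'$, because these are connected.

Suppose next that $C$ is a union of at least two of them, and let $C'$ be the one of largest share $a'$. As $C$ is connected, some line $\ell$ joins $C'$ to $C\setminus C'$. We have $S(P')\le aa'+(1-a)^2$, and so $g_\ell(P')\le(1-a)^2-v_{\min}$. By (\ref{eq:int}), $g_\ell(P)\ge(1-a)^2$.

In the remaining case $C$ belongs to both partitions, whose roles are then symmetric. Since $\partial P\ne\partial P'$, we may assume that some $\ell\in\partial P'$ is internal to a community of $P$, of share $u$. That community is not $C$, so $u\le\min(a,1-a)\le1/2$ and $S(P)\ge a^2+u^2$. Hence
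\[
g_\ell(P)\ge a^2+(1-u)^2\ge a^2+\tfrac14\ge a ,
\]
whereas $g_\ell(P')\le a-2v_{\min}$.
\end{IEEEproof}

\begin{lemma}
\label{lem:count}
Let $G$ have any treewidth and $(R,\phi)$-noisy weights. Fix a nonempty family of connected partitions, and let $N_\eps$ count its members whose modularity is within $\eps$ of the best in the family. Then
\begin{equation}
\label{eq:count}
\mathbb E[N_\eps]\le\exp\sqrt{\eps/\eps_0}\;,\qquad \eps_0=\frac1{200\,m^5R^5\phi^2}\;.
\end{equation}
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: comparing two weight vectors.} Let $w,w'\in[1,R]^m$, and let $M'$ and $v'$ belong to $w'$. For a partition $P$,
\begin{align*}
\sum_\ell w'_\ell\chi_\ell&=M'\Bigl(Q(P;w')+\sum_Cv'(C)^2\Bigr),\\
\sum_{\ell=\{i,j\}} w'_\ell\bigl(v(C_i)+v(C_j)\bigr)&=2M'\sum_Cv(C)v'(C).
\end{align*}
Substituting in (\ref{eq:g}) gives
\begin{equation}
\label{eq:id}
g(P;w)\cdot w'=M'Q(P;w')+M'\sum_{C}\bigl(v'(C)-v(C)\bigr)^2 .
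\end{equation}
To bound the last term, note that
\[
M'\bigl(v'(C)-v(C)\bigr)=\sum_\ell(w'_\ell-w_\ell)\Bigl(\frac{|\ell\cap C|}2-v(C)\Bigr).
\]
As $C$ ranges over $P$, the last bracket is a difference of two probability vectors, so its Euclidean norm is at most $\sqrt2$. The vector on the left therefore has norm at most $\sqrt{2m}\,\|w-w'\|$. Since $M'\ge m$, the last term of (\ref{eq:id}) is at most $2\|w-w'\|^2$.

Let $\Phi(w)$ be the maximum of $MQ(P;w)$ over the family, and put $\eta=mR\eps$. Let $\Gamma(w)$ be the convex hull of the vectors $g(P;w)$ of the partitions counted by $N_\eps$. Apply (\ref{eq:id}) with $w'=w$ and with general $w'$. As $M\le mR$, every $g\in\Gamma(w)$ satisfies
\[
g\cdot w\ge\Phi(w)-\eta,\qquad g\cdot w'\le\Phi(w')+2\|w-w'\|^2 .
\]
Together with the same inequalities for $g'\in\Gamma(w')$, this yields
\begin{equation}
\label{eq:mono}
(g-g')\cdot(w-w')\ge-2\eta-4\|w-w'\|^2 .
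\end{equation}

\emph{Step 2: projections of $\Gamma$ are small.} Fix a nonempty $I\subseteq L$ and condition on the weights outside $I$. A subscript $I$ denotes projection onto the coordinates in $I$. Consider
\[
Z=\{(w_I,g_I):w_I\in[1,R]^I,\ g\in\Gamma(w)\}.
\]
This set is compact, because the family is finite and $Q$ and $g$ are continuous in $w$. As in Minty's parametrization of monotone maps \cite{minty}, replace $g_I$ by $z=g_I+5w_I$. This shear preserves volume, and $z$ lies in a cube of side at most $5R$.

If two points of $Z$ have the same $z$, the left side of (\ref{eq:mono}) equals $-5\|w-w'\|^2$, since $w$ and $w'$ agree outside $I$. Hence $\|w-w'\|\le\sqrt{2\eta}$. For each $z$, the possible $w_I$ thus lie in a cube of side $\sqrt{2\eta}$. Fubini's theorem gives $\vol Z\le(5R\sqrt{2\eta})^{|I|}$. The conditional density of $w_I$ is at most $\phi^{|I|}$, so
\begin{equation}
\label{eq:proj}
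\mathbb E\bigl[\vol\Gamma_I\bigr]\le\bigl(5R\phi\sqrt{2\eta}\bigr)^{|I|},
\end{equation}
where the volume is $|I|$-dimensional. With the convention $\vol\Gamma_\emptyset=1$, this also holds for $I=\emptyset$.

\emph{Step 3: packing.} Put $s=1/(2mR)$, so that $s\le v_{\min}$. By Lemma~\ref{lem:sep}, the $N_\eps$ cubes $g(P)+[0,s]^m$ have disjoint interiors, and they all lie in $\Gamma+[0,s]^m$. Adding a coordinate segment of length $s$ to a compact convex set increases its volume by $s$ times the volume of its projection along that coordinate. Applying this to each coordinate in turn,
\[
N_\eps s^m\le\vol\bigl(\Gamma+[0,s]^m\bigr)=\sum_{I\subseteq L}s^{m-|I|}\vol\Gamma_I .
\]
By (\ref{eq:proj}) and the binomial theorem,
\[
\mathbb E[N_\eps]\le\Bigl(1+\frac{5R\phi\sqrt{2\eta}}{s}\Bigr)^{m}\le\exp\bigl(10m^2R^2\phi\sqrt{2mR\eps}\bigr),
\]
which is (\ref{eq:count}).
\end{IEEEproof}

\subsection{The exact algorithm}
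\begin{IEEEproof}[Proof of Theorem~\ref{thm:exact}]
Since $J\le2$, a call to Lemma~\ref{lem:dp} with accuracy $\eps_0/4$ has additive error at most $\eps_0/2$. Using such calls, proceed as follows.
\begin{enumerate}
\item Make one call with the empty prescription, and let $\bar J$ be its value. Start a list containing this prescription.
\item For each line in turn, extend every listed prescription in the two possible ways. Keep an extension if its call returns a value of at most $\bar J+\eps_0/2$.
\item Each final prescription is a set $F$. Return $P_F$ for one of least $J(F)$.
\end{enumerate}
A prescription obeyed by an optimal set has a returned value of at most $D^*+\eps_0/2\le\bar J+\eps_0/2$. It is never discarded, so the output is optimal for all weights.

For the time bound, note that $\bar J\le D^*+\eps_0/2$. Every kept prescription is therefore obeyed by an admissible $F$ with $J(F)\le D^*+\eps_0$. Each line has $\omega_\ell\ge1/(mR)>\eps_0$, so (\ref{eq:J}) forces $F=\partial P_F$. Different prescriptions of the same round thus give different connected partitions within $\eps_0$ of the optimum.

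Apply Lemma~\ref{lem:count} to the family of all connected partitions, or to those with $K$ communities. After each round the list has at most $N_{\eps_0}$ members, and $\mathbb E[N_{\eps_0}]\le e<3$. The expected number of calls is at most $6m+1$, and each takes time $(nR\phi)^{O(\tau)}$ in the worst case.
\end{IEEEproof}

The exponent is unlikely to be independent of $\tau$. Give an unweighted graph independent uniform weights in $[1,1+\rho]$, with $\rho=1/(20m^2)$, so that $R\le2$ and $\phi=20m^2$. Every deficit changes by a factor of at most $(1+\rho)^2$. A free optimum for the new weights then has unweighted deficit at most $(1+\rho)^4D^*<D^*+1/(4m^2)$, where $D^*\le1$ is the unweighted optimum. Unweighted deficits are multiples of $1/(4m^2)$, so this partition is optimal for the original graph. That problem is W[1]-hard in the treewidth \cite{meeks}. An exponent independent of $\tau$ would thus give randomized fixed-parameter algorithms for all of W[1].

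\subsection{Meshed grids}
For grids of large treewidth we use Baker's layering \cite{baker}, which was extended to drawings with crossings in \cite{gb}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:mesh}]
The lines can be greedily divided into $\kappa+1$ crossing-free sets, so $m\le3(\kappa+1)n$. Placing a vertex at each crossing gives a planar graph $G^\times$ of size $O((\kappa+1)^2n)$. Compute breadth-first levels in each of its components. Let $p=\lceil3\xi\rceil$, and assign an edge between levels $r$ and $r+1$ to the class $r\bmod p$.

A line consists of at most $\kappa+1$ edges of $G^\times$. For some class, the lines that meet it therefore have total cost at most $(\kappa+1)/p\le\eps/3$. Delete these lines from $G$ to obtain $G'$, keeping all shares and all other costs unchanged.

After removing the chosen class from $G^\times$, each component lies within $p$ consecutive levels. Contracting the earlier levels and deleting the later ones places it in a planar graph of radius at most $p$. By F3 it has a decomposition of width $O(p)$. In every bag, replace each crossing by the ends of the surviving lines through it. The ends of each surviving line now share a bag. The bags containing a bus form a subtree, because the bus and the crossings on its surviving lines form a connected set. Hence $G'$ has treewidth $O(p)$.

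The deficit $D'$ computed on $G'$ satisfies $D'\le D\le D'+\eps/3$ for every partition. Also $D^*\le1$, as one community is allowed. Lemma~\ref{lem:dp} on $G'$ with accuracy $\eps/3$ thus gives $D(P)\le D^*+2\eps/3$. This settles the free version, and the labelled version for $K\le3/\eps$, within the stated time.

For $K>3/\eps$, solve the free version and merge communities, in a greedy form of the reduction in \cite{dinh11}. Let their shares be $u_1,u_2,\dots$, and add each in turn to the currently lightest of $K$ groups. No new line is cut, and $S$ grows by at most
\[
\sum_a2u_a\cdot\frac1K\sum_{a'<a}u_{a'}\le\frac1K<\frac\eps3 .
\]
The free optimal deficit is at most the labelled one, so the total error is at most $\eps$.
\end{IEEEproof}

\section{Case Study}
\label{sec:case}
This section states what the theorems imply for the systems studied in \cite{source}. No code was run, and all solver values are quoted from that paper.

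\subsection{Data Description}
Table~\ref{tab:tw} lists treewidth bounds. Those for the 14-bus and 118-bus systems are from \cite{madani}. The 33-bus system is a tree with five additional tie lines, and each added line raises the treewidth by at most one.

\begin{table}[!h]
\caption{Treewidth bounds for the IEEE test cases}
\label{tab:tw}
\centering
\begin{tabular}{|l||c|}
\hline
Test case & Treewidth at most\\
\hline
IEEE 14 & 2\\
\hline
IEEE 33, tie lines open & 1\\
\hline
IEEE 33, tie lines closed & 6\\
\hline
IEEE 118 & 4\\
\hline
\end{tabular}
\end{table}

\subsection{Results}
\subsubsection{IEEE 14-bus test case}
For $K=4$, the reported modularity is 0.4844 for the quantum sampler and 0.4613 for Gurobi. If the latter is the optimum for the same weights, the former cannot belong to a partition. We cannot settle this without the samples. With the penalties of Proposition~\ref{prop:pen}, any reported value of $-H$ is matched or exceeded by a valid partition.

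\subsubsection{IEEE 33-bus test case}
The choice of penalty is suggested in \cite{source} as a cause of the difference between the two hybrid samplers. Proposition~\ref{prop:pen} gives a choice with correct ground states for every $K\ge2$. Theorems~\ref{thm:approx} and~\ref{thm:exact} apply to every setting of the tie switches.

\subsubsection{IEEE 118-bus test case}
Allowing for rounding, Gurobi's value 0.7448 shows that $D^*\le0.25525$. With $\eps=10^{-4}$, Theorem~\ref{thm:approx} is guaranteed to return $Q>0.7447$ on the same instance, above the hybrid sampler's 0.7444. The output is also certified to lie within $2.6\cdot10^{-5}$ of the unknown optimum.

\section{Discussion}
\label{sec:disc}
The QUBO (\ref{eq:H}) couples essentially all pairs of buses, but its dense part depends only on one share per community. Across a bag of a tree decomposition, only a few such numbers matter. A generic solver's failure to converge on the dense model is therefore weak evidence that the grid problem is hard.

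On grids of bounded treewidth, Theorem~\ref{thm:approx} excludes a superpolynomial quantum speed-up at every inverse polynomial accuracy, with $K$ fixed in the labelled version. Theorem~\ref{thm:exact} excludes it for the expected time of exact optimization when $R$ and $\phi$ are polynomially bounded. Some condition on the weights is needed there, since weighted trees are NP-hard \cite{dinhtrees}.

Compared with earlier guarantees, rounding the weights in the recursion of \cite{meeks} would give time $(n/\eps)^{O(\tau)}$, whereas Theorem~\ref{thm:approx} is linear in $n$ up to logarithmic factors. To our knowledge, Theorem~\ref{thm:exact} is the first smoothed polynomial bound for exact modularity maximization. On grids with few crossings per line, Theorem~\ref{thm:mesh} replaces the general additive error 0.3790 \cite{garcia} by any positive constant.

The results have three limits. First, the operation counts are very large at high accuracy. They do not show that an implementation would beat the 6.2~s of \cite{source}, and they leave room for polynomial quantum speed-ups. Second, Theorem~\ref{thm:exact} assumes independent noise on the weights themselves. If measurement errors are correlated, independent noise can be added on purpose, but exactness then refers to the perturbed weights. Third, Theorem~\ref{thm:exact} gives a ground state of (\ref{eq:H}) only when $K$ is at least the number of communities in the free optimum. For smaller $K$, with disconnected communities allowed, only the approximation guarantees apply.

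\section{Conclusions}
\label{sec:concl}
This work shows that electrical modularity can be maximized with proven guarantees on the topologies typical of power systems. For bounded treewidth, any fixed accuracy is reached in near-linear time, and the exact optimum is reached in expected polynomial time under small independent noise. For meshed grids with few crossings per line, any fixed additive accuracy is reached in near-linear time. For annealers, a penalty just above each bus's share is sufficient, and the constant cannot be lowered.

Future work should measure the table sizes that occur on real networks, which would turn these algorithms into certified baselines for quantum solvers. It also remains open whether the deficit can be approximated within a factor $1+\eps$ in polynomial time on all planar grids.

\end{document}
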